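\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rmks}{Remarks}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\K{\mathbb K}
\newcommand\End{\operatorname{End}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\rk{\operatorname{rank}}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cF{\mathcal F}
\newcommand\cM{\mathcal M}
\title{A Jordan theorem for monoids of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Jordan's theorem on finite linear groups to monoids. Every finite irreducible monoid of complex $n\times n$ matrices embeds in the block product of a cyclic group with a monoid of order at most $100^{n^2}$, and this bound is best possible apart from the constant $100$. We deduce that in each dimension the finite irreducible monoids are, up to conjugacy, submonoids of the members of finitely many computable families parameterised by roots of unity. We end with results for reducible and affine monoids.
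\end{abstract}

\tableofcontents

\section{Introduction}

The starting point for classifying finite complex linear groups is a theorem of Jordan \cite{J}: a finite subgroup of $\operatorname{GL}_n(\C)$ has an abelian normal subgroup whose index is bounded in terms of $n$. Schur extended this to periodic groups, and Bieberbach and Frobenius gave short analytic proofs; see \cite{B} for the history. Collins \cite{C} showed that the best bound is $(n+1)!$ when $n\geq71$. It follows from Jordan's theorem that there are only finitely many primitive groups in each dimension, up to conjugacy and scalars. So classification in a given dimension is a finite problem, even though there are infinitely many groups.

In this paper $V$ is a complex vector space of finite dimension $n\geq1$, and $\mu$ is the group of all roots of unity in $\C$. A \emph{monoid on $V$} is a subset of $\End(V)$ which contains the identity map and is closed under composition. It is \emph{irreducible} if its only invariant subspaces are $0$ and $V$, and two monoids are \emph{equivalent} if they are conjugate by a linear bijection. A monoid is \emph{locally finite} if its finitely generated submonoids are finite. By a theorem of McNaughton and Zalcstein \cite{MZ}, a monoid on $V$ is locally finite if and only if each of its elements has an idempotent power.

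Much less is known about finite monoids on $V$ than about finite groups. Fayers \cite{F} recently began a classification modelled on that of reflection groups. He considers \emph{projection monoids}, which are generated by idempotents of nullity $1$, and classifies the finite irreducible ones on $\C^2$ and $\mathbb R^3$. New behaviour appears already on $\C^2$. A monoid can have two images and arbitrarily many kernels, or the reverse, and there is a family $Y_w$ in which the whole configuration of kernels and images moves with a root of unity $w$. So it is not obvious that a finite description should exist in higher dimensions.

Over $\Q$, the order of a finite irreducible monoid is bounded in terms of $n$, by a result of Sch\"utzenberger \cite{S2}. The bound $3^{n^2}$ was obtained by Kiefer and Ryzhikov \cite{KR}, and a second proof was given by Steinberg \cite{St}. There is no such bound over $\C$. In another direction, Bell and Smertnig \cite{BS} and Puch and Smertnig \cite{PS} show that arithmetic restrictions on a linear representation force it to come from an unambiguous or a monomial one. Our first theorem has a conclusion of this kind. For a finite monoid the regular representation already provides such a model, so the point of our theorem is that the size of the model depends only on $n$.

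We prove the following, in all dimensions and with no assumption on generators.
\begin{itemize}
\item Every irreducible locally finite monoid on $V$ embeds in the block product of $\mu$ with a monoid of order at most $100^{n^2}$ (Theorem~\ref{jordan}).
\item There is a finite, computable list of families of locally finite monoids on $\C^n$, parameterised by roots of unity, such that every irreducible locally finite monoid on $\C^n$ is equivalent to a submonoid of a member of one of them (Theorem~\ref{classify}).
\item Every locally finite monoid on $V$, irreducible or not, is abelian-by-bounded in a natural sense, and lies in a locally finite monoid made of boundedly many pieces of a simple explicit form (Theorems~\ref{general} and~\ref{envelope}).
\end{itemize}
So a classification of the shape found by Fayers on $\C^2$ exists in every dimension, and for all finite irreducible monoids. We give an algorithm that produces a list, but we do not write the lists down.

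The next section introduces block products and proves the Jordan theorem. Section~\ref{exsec} gives examples which show that its form cannot be much improved, and defines families. Section~\ref{classsec} proves the classification theorem, and Section~\ref{redsec} treats reducible and affine monoids.

\section{Locally finite monoids}

\subsection{Block products}

A group with a normal subgroup embeds in a wreath product. For monoids we need the two-sided version of this construction, due to Rhodes and Tilson \cite{RT} and originating in Sch\"utzenberger's bimachines \cite{S1}.

Let $N$ be a finite abstract monoid. The \emph{block product} $U_N$ of $\mu$ with $N$ consists of the pairs $(c,\nu)$, where $\nu\in N$ and $c:N\times N\to\mu$ is any function. The multiplication is
\[
(c,\nu)(c',\nu')=(c'',\nu\nu'),\qquad c''(\alpha,\beta)=c(\alpha,\nu'\beta)\,c'(\alpha\nu,\beta).
\]
We call $\nu$ the \emph{degree} of $(c,\nu)$, and write $U_N^\nu$ for the set of elements of degree $\nu$. The elements for which $c$ takes values in a given finite cyclic group form a finite submonoid, the block product of that group with $N$. So $U_N$ is locally finite.

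We regard $(c,\nu)$ as a matrix with rows and columns indexed by $N\times N$. For each $\alpha,\beta$ it has the entry $c(\alpha,\beta)$ in row $(\alpha,\nu\beta)$ and column $(\alpha\nu,\beta)$, and its other entries are zero. When two such matrices are multiplied, only the middle index $(\alpha\nu,\nu'\beta)$ can contribute to a given entry, and we recover the rule above. Thus $U_N$ is \emph{unambiguous}: no two non-zero terms are ever added. Note that for $\lambda\in N$,
\begin{equation}\label{entry}
\text{the entry of $(c,\nu)$ in row $(1,\lambda)$ and column $(\lambda,1)$ is }
\begin{cases}c(1,1)&(\lambda=\nu)\\0&(\lambda\neq\nu).\end{cases}
\end{equation}
In particular the matrix determines $\nu$, and hence $c$.

\begin{lemma}\label{local}
Suppose $e\in U_N$ is an idempotent of degree $\epsilon$. Then $eU_N^\epsilon e$ is a periodic abelian group, and $efe=e$ for every idempotent $f$ of degree $\epsilon$.
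\end{lemma}

\begin{proof}
For $u=(c,\epsilon)$ define $u^\circ(\alpha,\beta)=c(\alpha\epsilon,\epsilon\beta)$. Then $u\mapsto u^\circ$ is a homomorphism from $U_N^\epsilon$ to the periodic abelian group of functions $N\times N\to\mu$, so it sends idempotents to $1$. Write $e=(d,\epsilon)$. Then $d(\alpha,\beta)=d(\alpha,\epsilon\beta)d(\alpha\epsilon,\beta)$, which gives $eue=(du^\circ,\epsilon)$. So $efe=e$, and the homomorphism is injective on $eU_N^\epsilon e$. A subsemigroup of a periodic group is a subgroup, so the lemma follows.
\end{proof}

\subsection{The Jordan theorem}\label{jsec}

\begin{thm}\label{jordan}
Suppose $M$ is an irreducible locally finite monoid on $V$. Then there are a monoid $N$ with $|N|\leq100^{n^2}$, a monoid homomorphism $m\mapsto\hat m$ from $M$ to $U_N$, and a linear map $\rho$ from the span of $U_N$ to $\End(V)$, such that $\rho(\hat m)=m$ for all $m\in M$.
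\end{thm}

In particular $M$ embeds in $U_N$, and if $M$ is finite it embeds in the block product of a finite cyclic group with $N$. Moreover, $\rho$ is an algebra homomorphism on the span of $\{\hat m:m\in M\}$. So $V$ is a simple module for this algebra, and is therefore a composition factor of its faithful module $\C^{N\times N}$.

The proof constructs $N$ in two stages, one metric and one algebraic. Fix $M$ as in the theorem. By Burnside's theorem $M$ spans $\End(V)$. All traces of elements of $M$ have modulus at most $n$, and the trace form is non-degenerate, so $M$ is bounded. Starting from any norm $|\cdot|$ on $V$, put $\|v\|=\sup_{m\in M}|mv|$. In the corresponding operator norm, $\|m\|\leq1$ for all $m\in M$.

Take a non-zero $x\in M$ of least rank, and $m\in M$ with $\Tr(xm)\neq0$. The idempotent power $e$ of $xm$ is non-zero, so it also has least rank. Every non-zero element of $eMe$ is therefore invertible on $eV$, and so
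\[
G=eMe\setminus\{0\}
\]
is a locally finite group with identity $e$. All inverses below are taken in $G$. Every element of $G$ has norm $1$, since $\|e\|\geq1$. Let $A$ be the subgroup generated by
\[
S=\{g\in G:\|g-e\|<\tfrac12\}.
\]
The next lemma is the Bieberbach--Frobenius argument, adapted to a norm which need not be Euclidean.

\begin{lemma}\label{abelian}
$A$ is an abelian normal subgroup of $G$.
\end{lemma}

\begin{proof}
$S$ is closed under conjugation, so $A$ is normal. Suppose two elements of $S$ do not commute. Passing to the subgroup they generate, we may assume $G$ is finite. Choose non-commuting $g,h\in S$ with $\|g-e\|$ as small as possible, and let $k=g^{-1}h^{-1}gh$. Then
\[
\|k-e\|\leq\|gh-hg\|\leq2\|g-e\|\,\|h-e\|<\|g-e\|.
\]
So $k\in S$, and by minimality $k$ commutes with $g$. Hence $g$ commutes with $h^{-1}gh=gk$.

Let $p=|G|^{-1}\sum_{j=1}^{|G|}\lambda^{-j}g^j$ be the idempotent belonging to an eigenvalue $\lambda$ of $g$ on $eV$, and let $p'=h^{-1}ph$. Then $\|p\|\leq1$, so
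\[
\|p-p'\|\leq\|(h-e)p-p(h-e)\|<1.
\]
But $p$ and $p'$ are commuting idempotents, so $(p-p')^3=p-p'$, and therefore $p=p'$. Since $g$ is a linear combination of the idempotents $p$, it commutes with $h$, a contradiction.
\end{proof}

Let $D=\{m\in M:eme\in A\}$. Write $m\equiv m'$ if for all $x,y\in M$ we have $xmy\in D\Leftrightarrow xm'y\in D$. This is a congruence on $M$, and $D$ is a union of its classes.

\begin{lemma}\label{packing}
The congruence $\equiv$ has at most $25^{n^2}$ classes, and $|G:A|\leq25^{n^2}$.
\end{lemma}

\begin{proof}
Suppose $\|m-m'\|<\frac12$ and $g=exmye\in A$, and put $g'=exm'ye$. Then $\|g-g'\|<\frac12$, so $g'\neq0$. Hence $g'\in G$ and $g^{-1}g'\in S$, so that $g'\in A$. By symmetry $m\equiv m'$.

So open balls of radius $\frac14$ about representatives of different classes are disjoint. They lie in the ball of radius $\frac54$ about $0$, in a real vector space of dimension $2n^2$. Comparing volumes gives at most $5^{2n^2}$ classes. Finally, if $g,g'\in G$ and $g\equiv g'$, then $g^{-1}g'\in D\cap G=A$.
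\end{proof}

The periodic abelian group $A$ is diagonalisable on $eV$. Let $W$ be one of its common eigenspaces, with character $\chi:A\to\mu$. Let $\pi$ be the projection of $V$ onto $W$ along $\ker(e)$ and the other common eigenspaces. Choose any $v\in W$ and $\xi\in V^*$ with $\xi\pi=\xi$ and $\xi(v)=1$, and define a linear form on $\End(V)$ by $\ell(x)=\xi(xv)$. Then
\[
\ell(x)=\ell(exe),\qquad \ell(e)=1,\qquad \ell(ga)=\ell(g)\chi(a)\quad(g\in G,\ a\in A).
\]
Define $\phi:M\to\mu\cup\{0\}$ by putting $\phi(m)=\ell(m)=\chi(eme)$ for $m\in D$, and $\phi(m)=0$ otherwise.

For the second stage we use two standard facts.
\begin{itemize}
\item (Rosenlicht \cite{R}.) If $Y$ and $Z$ are irreducible complex varieties, then a regular function on $Y\times Z$ with no zeros is the product of a function on $Y$ and a function on $Z$.
\item (B\'ezout.) A subset of $\C^k$ defined by polynomials of degree at most $2$ has at most $2^k$ irreducible components. Indeed, give an irreducible variety $Z$ the weight $2^{\dim Z}\deg Z$. The weight of $\C^k$ is $2^k$, and imposing a further quadratic equation does not increase the total weight of the components.
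\end{itemize}
Enclosing a finite group in an algebraic group of bounded complexity is the method of Larsen and Pink \cite{LP}. The next proof is in that spirit, but needs only quadrics.

\begin{propn}\label{rankone}
There is a congruence $\sim$ on $M$ which refines $\equiv$ and has at most $100^{n^2}$ classes, such that
\[
\phi(xy)\phi(x'y')=\phi(xy')\phi(x'y)\qquad\text{whenever $x\sim x'$ and $y\sim y'$.}
\]
\end{propn}

\begin{proof}
Identify $\End(V)$ with $M_n(\C)$. Embed $M$ in the algebra $M_n(\C)\times M_n(\C)$ by $m\mapsto\tilde m=(m,\overline m)$, where the bar denotes complex conjugation. For each $\equiv$-class $\alpha$, let $X_\alpha$ be the common zero set of all polynomials of degree at most $2$ which vanish on $\{\tilde m:m\in\alpha\}$.

We claim that $X_\alpha X_\beta\subseteq X_{\alpha\beta}$. Let $P$ be one of the polynomials defining $X_{\alpha\beta}$. For $m\in\beta$, the polynomial $y\mapsto P(y\tilde m)$ has degree at most $2$ and vanishes on the image of $\alpha$, so it vanishes on $X_\alpha$. So for $y\in X_\alpha$ the polynomial $z\mapsto P(yz)$ vanishes on the image of $\beta$, and hence on $X_\beta$. This proves the claim.

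Write $m\sim m'$ if $m$ and $m'$ lie in the same $\equiv$-class $\alpha$, and $\tilde m$ and $\tilde m'$ lie in the same connected component of $X_\alpha$ for the Zariski topology. Left and right multiplications are continuous, so the claim shows that $\sim$ is a congruence. By Lemma~\ref{packing} and the B\'ezout bound, it has at most $25^{n^2}\cdot2^{2n^2}=100^{n^2}$ classes.

Now let $x\sim x'$ lie in the $\equiv$-class $\alpha$, and $y\sim y'$ in the $\equiv$-class $\beta$. If the class $\alpha\beta$ is not contained in $D$, then both sides of the required identity are zero. So assume it is contained in $D$. Consider the quadratic polynomial
\[
q(z_1,z_2)=\ell(z_1)\,\overline{\ell(\overline{z_2})}.
\]
For $m\in D$ we have $q(\tilde m)=|\ell(m)|^2=1$, so $q=1$ on $X_{\alpha\beta}$. By the claim, the regular function $f(a,b)=\ell(a_1b_1)$ therefore has no zeros on $X_\alpha\times X_\beta$; here $a_1,b_1$ are the first components of $a,b$. By Rosenlicht's theorem, the cross-ratio
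\[
\frac{f(a,b)f(a',b')}{f(a,b')f(a',b)}
\]
equals $1$ whenever $a,a'$ lie in a common irreducible component of $X_\alpha$ and $b,b'$ lie in a common irreducible component of $X_\beta$. The cross-ratio is multiplicative along a chain $a,a',a''$, and along a chain $b,b',b''$. Any two points of a connected component are joined by a chain of intersecting irreducible components. So the cross-ratio equals $1$ at $(a,a',b,b')=(\tilde x,\tilde x',\tilde y,\tilde y')$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{jordan}]
Let $N=M/{\sim}$, and write $[m]$ for the class of $m$. Choose a representative $r(\alpha)$ of each $\alpha\in N$, with $r(1)=1$. For $m\in M$ and $\alpha,\beta\in N$, define
\[
c_m(\alpha,\beta)=\frac{\phi\big(r(\alpha)\,m\,y\big)}{\phi\big(r(\alpha[m])\,y\big)}\qquad(y\in\beta)
\]
if the class $\alpha[m]\beta$ is contained in $D$, and $c_m(\alpha,\beta)=1$ otherwise. This is a root of unity. It does not depend on $y$, by Proposition~\ref{rankone}, because $r(\alpha)m\sim r(\alpha[m])$.

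Clearly $c_1=1$. If $\alpha[mm']\beta$ is contained in $D$ and $y\in\beta$, then
\[
c_m(\alpha,[m']\beta)\,c_{m'}(\alpha[m],\beta)
=\frac{\phi\big(r(\alpha)mm'y\big)}{\phi\big(r(\alpha[m])m'y\big)}\cdot
\frac{\phi\big(r(\alpha[m])m'y\big)}{\phi\big(r(\alpha[mm'])y\big)}
=c_{mm'}(\alpha,\beta).
\]
Otherwise all three values equal $1$. So $m\mapsto\hat m=(c_m,[m])$ is a homomorphism $M\to U_N$.

Let $\mathcal L$ be the space of functions on $M$ which are linear combinations of the entries of $\hat m$. If $f\in\mathcal L$ and $x,y\in M$, then $m\mapsto f(xmy)$ lies in $\mathcal L$. We have $\phi(m)=\phi(r([m]))\,c_m(1,1)$, so \eqref{entry} shows that $\phi\in\mathcal L$. Next,
\[
\ell(m)=\sum_g\ell(g)\,\phi(g^{-1}m),
\]
where $g$ runs over representatives of the cosets $gA$ in $G$. Indeed, both sides vanish if $eme=0$, and both equal $\ell(g)\chi(a)$ if $eme=ga$ with $a\in A$. So $\mathcal L$ contains all the functions $m\mapsto\ell(xmy)=(\xi x)m(yv)$. By irreducibility the vectors $yv$ span $V$ and the forms $\xi x$ span $V^*$. Hence $\mathcal L$ contains every matrix entry of $m$, which means that $\rho$ exists.
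\end{proof}

\section{Some examples}\label{exsec}

\subsection{The size of $N$}

The following monoid is taken from Kiefer and Ryzhikov's lower bound for the order of an aperiodic monoid \cite{KR}. It shows that the exponent $n^2$ in Theorem~\ref{jordan} is correct, in contrast with the bound $(n+1)!$ for groups.

Take $n\geq2$, $p=\lfloor n/2\rfloor$ and $q=n-p$. Let $\cB$ be the set of $0$--$1$ matrices supported in the first $p$ rows and the last $q$ columns. Consider the $0$--$1$ column vectors $u$ which are either unit vectors or supported in the first $p$ positions, and the $0$--$1$ row vectors $f$ which are either unit vectors or supported in the last $q$ positions. Then $fu\in\{0,1\}$ always. For $b,b'\in\cB$, the vectors $bu$ and $fb$ are again of the allowed kinds, and $bb'=0$. So the identity, the set $\cB$ and the matrices $uf$ form a finite monoid $M$. It contains the matrix units $e_{ij}$, so it is irreducible.

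\begin{propn}\label{lower}
If this monoid embeds in $U_N$, then $|N|\geq2^{\lfloor n^2/4\rfloor}$.
\end{propn}

\begin{proof}
Suppose two elements $b,b'\in\cB$ which differ in position $(i,j)$ have the same degree. Multiplying by $e_{1i}$ and $e_{j1}$, we find that the idempotents $e_{11}$ and $0$ have the same degree. This contradicts Lemma~\ref{local}, since $e_{11}0e_{11}\neq e_{11}$. So $|N|\geq|\cB|=2^{pq}$.
\end{proof}

\subsection{Wreath products are not enough}

The ordinary wreath product is the submonoid of $U_N$ in which $c(\alpha,\beta)=c(\alpha)$ does not depend on $\beta$. Suppose $p=(c,\epsilon)$ and $q=(d,\epsilon)$ are idempotents in it with $pq=q$. Then $d(\alpha\epsilon)=1$ because $q$ is idempotent, so the equation $d(\alpha)=c(\alpha)d(\alpha\epsilon)$ gives $p=q$.

Two projections with the same image satisfy $pq=q$, and Fayers's irreducible monoids $X_S^{(0)}$ on $\C^2$ contain arbitrarily many such projections \cite[Section 4.2]{F}. So these monoids do not embed in wreath products with $|N|$ bounded. Their duals rule out the opposite wreath product in the same way.

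\subsection{Families}

Let $\K=\Q(\mu)$. A \emph{monomial map} $(\C^\times)^a\to(\C^\times)^b$ is a map in which each coordinate is a root of unity times a Laurent monomial.

A \emph{family} $\cF$ on $\C^n$ is given by variables $w=(w_1,\dots,w_d)$ and $t=(t_1,\dots,t_r)$, a non-zero Laurent polynomial $\Delta(w)$ over $\K$, and finitely many $n\times n$ matrices $\Phi_i(w,t)$ over $\K[w^{\pm1},t^{\pm1},\Delta^{-1}]$. We require that one of the $\Phi_i$ is the identity matrix, and that for all $i,j$ there are an index $l$ and a monomial map $\tau$ with
\begin{equation}\label{law}
\Phi_i(w,t)\,\Phi_j(w,t')=\Phi_l\big(w,\tau(w,t,t')\big).
\end{equation}
For each $w\in\mu^d$ with $\Delta(w)\neq0$ we obtain a \emph{member} of the family, namely the monoid
\[
\cF(w)=\{\Phi_i(w,t):\text{all $i$, all }t\in\mu^r\}.
\]
Suppose the coordinates of $w$ and the coefficients of the maps $\tau$ are $k$th roots of unity. Then restricting the $t_j$ to $k$th roots of unity gives a finite submonoid $\cF(w,k)$. Every finite subset of $\cF(w)$ lies in one of these, so $\cF(w)$ is locally finite.

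For example, the matrices with at most one non-zero entry in each column, that entry lying in $\mu$, form the only member of a family with $d=0$. It contains all of Fayers's projection monoids of type $B$.

For an example with $d=1$, let $u_1,u_2,u_3$ be the columns and $f_1,f_2,f_3$ the rows of the two factors in
\[
\begin{pmatrix}1&-1\\1&0\\1&w-1\end{pmatrix}
\begin{pmatrix}1&1&1\\1&0&1+w\end{pmatrix}
=\begin{pmatrix}0&1&-w\\1&1&1\\w&1&w^2\end{pmatrix},
\]
the $u_i$ coming from the second factor and the $f_j$ from the first. Each product $f_ju_i$ is zero or a monomial. So the nine matrices $tu_if_j$, together with $0$ and $1$, form a family. For $w\neq\pm1$, its member at $w$ contains Fayers's monoid $Y_w$.

\section{Classification of irreducible monoids on $\C^n$}\label{classsec}

\begin{thm}\label{classify}
For each $n$ there is a finite list of families on $\C^n$ such that every irreducible locally finite monoid on $\C^n$ is equivalent to a submonoid of a member of one of these families. There is an algorithm which computes such a list from $n$.
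\end{thm}

The proof has three steps. We recall how to solve equations in roots of unity. We then use Theorem~\ref{jordan} to encode a monoid by boundedly many roots of unity. Finally we solve the equations that these must satisfy.

\subsection{Torsion points}

A \emph{torsion point} of the torus $(\C^\times)^a$ is a point of $\mu^a$, and a \emph{torsion coset} is a translate of a subtorus by a torsion point. A torsion coset is closed and irreducible, and its torsion points are dense in it. It is the image of a monomial map with a monomial left inverse, and its image under any monomial map is a torsion coset. All topological terms refer to the Zariski topology.

The next lemma is a well-known case of a theorem of Laurent \cite{L}. We include the proof to show that it is effective.

\begin{lemma}\label{laurent}
Suppose $Y\subseteq(\C^\times)^a$ is constructible and defined over $\K$. Then the closure of $Y\cap\mu^a$ is a finite union of torsion cosets, which can be computed.
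\end{lemma}

\begin{proof}
Write a Laurent polynomial over $\K$ as a sum of $k$ terms $q_j\zeta_jx^{e_j}$, with $q_j\in\Q^\times$ and $\zeta_j\in\mu$. At a torsion zero, this sum splits into minimal vanishing subsums. By Mann's theorem \cite{M}, within such a subsum the ratios of the roots of unity $\zeta_jx^{e_j}$ have order dividing the product of the primes up to $k$. So there are finitely many choices for the splitting and the ratios. Each choice for which the subsums vanish is a system of binomial equations, and defines a finite union of torsion cosets inside the zero set.

An intersection of torsion cosets is a finite union of torsion cosets. So for any closed set $Y_1$ defined over $\K$ we can compute finitely many torsion cosets in $Y_1$ which cover its torsion points. If $Y=Y_1\setminus Y_2$ with $Y_2$ closed, the required closure is the union of those cosets which are not contained in $Y_2$. A constructible set is a finite union of such differences.
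\end{proof}

\subsection{Types}

We return to the notation of Section~\ref{jsec}.

\begin{lemma}\label{coeffs}
There is a computable finite set $F\subset\K$, depending only on $n$, such that for any $M$ we can choose $v$ and $\xi$ with $\ell(M)\subseteq\mu F$.
\end{lemma}

\begin{proof}
The group $G$ permutes the common eigenspaces of $A$. Let $G_W$ be the stabiliser of $W$. Then $\ell(m)=0$ unless $eme\in G_W$. Let $\Gamma$ be the group of maps of determinant $1$ on $W$ which have the form $\zeta g|_W$, with $\zeta\in\mu$ and $g\in G_W$. Then $G_W$ acts on $W$ by elements of $\mu\Gamma$. Since $A$ acts on $W$ by scalars, Lemma~\ref{packing} gives $|\Gamma|\leq n25^{n^2}$.

Groups of at most this order have finitely many representations of degree at most $n$, up to equivalence. By Brauer's theorem \cite[Section 12.3]{Se} each can be written in matrices over $\K$. Fix such matrices for each, and let $F$ consist of $0$ and all their entries. Take a basis of $W$ in which $\Gamma$ is given by the chosen matrices. Now let $v$ be the first basis vector, and let $\xi$ be $\pi$ followed by the first coordinate function.
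\end{proof}

Suppose $M$ is an irreducible locally finite monoid on $\C^n$. Choose $x_i,y_j\in M$ so that $\xi x_1,\dots,\xi x_n$ is a basis of $V^*$ and $y_1v,\dots,y_nv$ is a basis of $V$, and put
\[
H(m)=\big(\ell(x_imy_j)\big)_{i,j}.
\]
(Similar coordinates are used in \cite{KR}.) The entries of $H(m)$ lie in $\mu F$, and the matrix of $m$ in the basis $(y_jv)$ is $H(1)^{-1}H(m)$.

Choose $b_1=1,b_2,\dots,b_s\in M$ so that $\hat b_1,\dots,\hat b_s$ is a basis of the span of $\{\hat m:m\in M\}$. Choose $s$ matrix positions on which the $\hat b_k$ remain linearly independent. Write each entry of each $H(b_k)$ as $\zeta\kappa$, with $\zeta\in\mu$ and $\kappa\in F$. We divide this information into two parts.
\begin{itemize}
\item The \emph{type} consists of $N$, $s$, the degrees of the $\hat b_k$, the $s$ positions, and the numbers $\kappa$. By Theorem~\ref{jordan} and Lemma~\ref{coeffs}, it belongs to a computable finite list depending only on $n$.
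\item The \emph{parameter} consists of the non-zero entries of the $\hat b_k$ and the numbers $\zeta$. It is a torsion point of a torus $T$ which depends only on the type.
\end{itemize}

Now fix a type. Substituting an arbitrary $z\in T$ for the parameter gives matrices $B_k(z)$ and $H_k(z)$ in place of $\hat b_k$ and $H(b_k)$. Let $\Delta(z)$ be $\det H_1(z)$ times the $s\times s$ determinant formed by the entries of the $B_k(z)$ in the chosen positions. If $\Delta(z)\neq0$, then the $B_k(z)$ form a basis of a space $\cA(z)$. There is then a unique linear function $u\mapsto R(z,u)$ of the $s$ chosen entries of $u$ such that
\[
R\big(z,B_k(z)\big)=H_1(z)^{-1}H_k(z)\qquad(1\leq k\leq s).
\]
By Cramer's rule, the coefficients of $R$ lie in $\K[z^{\pm1},\Delta^{-1}]$.

Say that $z$ is \emph{good} if it is a torsion point, $\Delta(z)\neq0$, $B_1(z)=1$, the space $\cA(z)$ is closed under multiplication, and $R(z,\cdot)$ is multiplicative on $\cA(z)$. The good points are the torsion points of a constructible set defined over $\K$. For good $z$ we define the monoid
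\[
\cM(z)=\{R(z,u):u\in U_N\cap\cA(z)\}.
\]
If $z$ is the parameter obtained from $M$, then on $\cA(z)$ the map $R(z,\cdot)$ is just $\rho$, written in the basis $(y_jv)$. So $z$ is good, and $M$ is equivalent to a submonoid of $\cM(z)$.

\subsection{Classification}

\begin{propn}\label{generic}
Fix a type, and suppose $C\subseteq T$ is a torsion coset in which the good points are dense. Then we can compute a family $\cF$ and a proper closed subset $C'\subset C$, defined over $\K$, such that $\cM(z)$ is a member of $\cF$ for every good $z\in C\setminus C'$.
\end{propn}

\begin{proof}
Identify $C$ with $(\C^\times)^d$ by a monomial isomorphism. For $\nu\in N$, let $T_\nu\cong(\C^\times)^{N\times N}$ be the set of matrices $(c,\nu)$ in which $c$ may take any values in $\C^\times$. Its set of torsion points is $U_N^\nu$, and matrix multiplication $T_\nu\times T_{\nu'}\to T_{\nu\nu'}$ is a monomial map.

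By Lemma~\ref{laurent}, for each $\nu$ the closure of
\[
\{(z,u):z\in C\text{ is good},\ u\in U_N^\nu\cap\cA(z)\}
\]
is a finite union of torsion cosets $E\subseteq C\times T_\nu$. The condition $u\in\cA(z)$ is closed on the open set where $\Delta(z)\neq0$. So it holds for every $(z,u)\in E$ with $\Delta(z)\neq0$. The projection of each $E$ to $C$ is a torsion coset. Let $C'$ be the union of those projections which are proper subsets of $C$, and discard the corresponding cosets $E$.

Each remaining $E$ has the form $(1,u_0)L$, where $u_0$ is a torsion point and $L$ is a subtorus projecting onto $C$. The cocharacter lattice of $L$ maps onto a subgroup of finite index in that of $C$. So there are an integer $a\geq1$ and a homomorphism $\theta:C\to T_\nu$ of tori with $(w^a,\theta(w))\in L$ for all $w\in C$. By taking a common multiple, we can use the same $a$ for every $E$. Now
\[
(w^a,u)\in E\quad\Longleftrightarrow\quad u\in u_0\theta(w)K,\qquad\text{where }K=\{u:(1,u)\in L\}.
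\]
The closed subgroup $K$ is a finite union of torsion cosets. So the pairs $(w,u)$ for which $(w^a,u)$ lies in some remaining $E$ form a finite union of torsion cosets $E_i\subseteq C\times T_{\nu_i}$. Moreover, each $E_i$ is the image of a monomial map
\[
(w,t)\longmapsto\big(w,\theta_i(w,t)\big),\qquad t\in(\C^\times)^{r_i},
\]
which has a monomial left inverse.

Let $\Omega$ be the set of $w\in C$ such that $w^a$ is good and not in $C'$. This set consists of torsion points, and it is dense because $w\mapsto w^a$ is a finite surjective map. By construction, for $w\in\Omega$ we have
\begin{equation}\label{fibre}
U_N\cap\cA(w^a)=\{\theta_i(w,t):\text{all $i$, all }t\in\mu^{r_i}\}.
\end{equation}
The left-hand side is a monoid. So for given $i,j$ the monomial map
\[
(w,t,t')\longmapsto\big(w,\theta_i(w,t)\theta_j(w,t')\big)
\]
sends the dense set $\Omega\times\mu^{r_i}\times\mu^{r_j}$ into the union of the $E_l$ with $\nu_l=\nu_i\nu_j$. Its domain is irreducible, so its whole image lies in a single $E_l$. Composing with the left inverse for $E_l$, we obtain a monomial map $\tau$ with
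\[
\theta_i(w,t)\theta_j(w,t')=\theta_l\big(w,\tau(w,t,t')\big).
\]

Put $\Phi_i(w,t)=R(w^a,\theta_i(w,t))$. Then \eqref{law} holds on the same dense set, because $w^a$ is good there, and so it holds identically. Adjoin the identity matrix, and add unused variables to make all the $r_i$ equal. This gives a family $\cF$ with denominator $\Delta(w^a)$. By \eqref{fibre}, $\cF(w)=\cM(w^a)$ for $w\in\Omega$, and every good point of $C\setminus C'$ has the form $w^a$ with $w\in\Omega$.

Apart from Lemma~\ref{laurent}, the construction uses only linear algebra over $\mathbb Z$ and calculations with rational functions over $\K$. So it is effective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classify}]
There are finitely many types. So it suffices to find, for each type, finitely many families whose members include $\cM(z)$ for every good $z$. By Lemma~\ref{laurent}, the irreducible components $C$ of the closure of the set of good points are torsion cosets, and the good points are dense in each of them. Proposition~\ref{generic} gives one family for each $C$, accounting for all good points outside the sets $C'$. Now repeat the procedure with the good points lying in the union of the sets $C'$. The dimension of the closure drops at each stage, so the procedure terminates.
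\end{proof}

\begin{rmks}\leavevmode
\begin{enumerate}
\item Up to equivalence, the finite irreducible monoids on $\C^n$ are therefore exactly the irreducible submonoids of the finite monoids $\cF(w,k)$, with $\cF$ in the list. This covers in particular the finite irreducible projection monoids and semireflection monoids of \cite{F}.
\item Members of families are locally finite. So every maximal irreducible locally finite monoid is equivalent to a member of a listed family.
\item The list may contain redundant families, and the algorithm is not practical. Finding the shortest list for small $n$ is a separate problem.
\end{enumerate}
\end{rmks}

\section{Reducible and affine monoids}\label{redsec}

\subsection{The Jordan theorem in general}

Now suppose $M$ is any locally finite monoid on $V$. Choose a basis in which $M$ is block upper triangular, with irreducible diagonal blocks of sizes $n_1,\dots,n_h$. For a block upper triangular matrix $x$, let $\sigma(x)$ be its block diagonal part. Then $\sigma$ is an algebra homomorphism whose kernel consists of nilpotent matrices.

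Apply Theorem~\ref{jordan} to each diagonal block to obtain monoids $N_1,\dots,N_h$. Let $N=\prod_iN_i$, and regard $U=\prod_iU_{N_i}$ as a monoid of block diagonal matrices. Then $|N|\leq\prod_i100^{n_i^2}\leq100^{n^2}$. Each element of $U$ has a degree in $N$, and we write $U^\nu$ for the set of elements of degree $\nu$. Lemma~\ref{local} holds for $U$, one factor at a time. We have a homomorphism $m\mapsto\hat m$ from $M$ to $U$, and a linear map $\rho$ with $\rho(\hat m)=\sigma(m)$. Write $[m]$ for the degree of $\hat m$.

\begin{thm}\label{general}
Suppose $M$ is a locally finite monoid on $V$. Then there is a homomorphism $m\mapsto[m]$ from $M$ to a monoid of order at most $100^{n^2}$ such that, for every idempotent $e\in M$, the set
\[
M_e=\{eme:m\in M,\ [m]=[e]\}
\]
is an abelian group.
\end{thm}

\begin{proof}
$M_e$ is a monoid with identity $e$, and by Lemma~\ref{local} the map $x\mapsto\hat x$ sends it into a periodic abelian group. Suppose $x\in M_e$ and $\hat x=\hat e$. Then $\sigma(x)=\sigma(e)$, so $x$ is unipotent on $eV$. It also has finite order on $eV$, and vanishes on $\ker(e)$, so $x=e$. It follows that every element of $M_e$ has a power equal to $e$. So $M_e$ is a group, and it embeds in an abelian group.
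\end{proof}

When $M$ is a group, this is the Jordan--Schur theorem. The proof of Proposition~\ref{lower} shows that here too the bound cannot be less than $2^{\lfloor n^2/4\rfloor}$.

\subsection{Maximal locally finite monoids}

Reducible monoids can depend on continuous parameters, so Theorem~\ref{classify} does not hold for them as it stands. The next result describes the form that these parameters take.

\begin{thm}\label{envelope}
For each $n$ there is an integer $s$ with the following property. Every locally finite monoid on $V$ is contained in a locally finite monoid which is a union of at most $s$ sets of the form
\[
\mu X_1+\dots+\mu X_r+I,
\]
where $r\leq s$, the $X_j$ lie in $\End(V)$, and $I$ is a vector space of nilpotent maps. In particular, every maximal locally finite monoid on $V$ is such a union.
\end{thm}

We use a theorem of Evertse \cite{E}: for any $a_1,\dots,a_k\in\C^\times$, the number of solutions of $\sum_ia_i\zeta_i=1$ in roots of unity, with no vanishing non-empty subsum, is bounded in terms of $k$ alone. Define a \emph{box} to be a subset of $\mu^k$ of the form $\mu c_1+\dots+\mu c_r$, where the supports of the vectors $c_j$ partition $\{1,\dots,k\}$.

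\begin{lemma}\label{boxes}
If $L$ is a linear subspace of $\C^k$, then $L\cap\mu^k$ is a union of boxes, whose number is bounded in terms of $k$. For each of these boxes, the vectors $c_j$ lie in $L$.
\end{lemma}

\begin{proof}
Split a solution of one homogeneous linear equation into minimal vanishing subsums, treating a term with coefficient zero as a subsum by itself. By Evertse's theorem there are boundedly many possibilities for the ratios of the coordinates within each subsum. Each subsum can be rescaled independently, so the solutions form a bounded union of boxes. The intersection of two boxes is a box or is empty, and $L$ is defined by at most $k$ equations. This proves the first statement. The second holds because $2c_j$ is a difference of two elements of the box.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{envelope}]
For $\nu\in N$, let $\cB_\nu$ be the span of the pairs $(\hat m,m)$ with $[m]=\nu$. Then $\cB_\nu\cB_{\nu'}\subseteq\cB_{\nu\nu'}$, and $\rho(u)=\sigma(x)$ for all $(u,x)\in\cB_\nu$. So
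\[
\cM=\bigcup_{\nu\in N}\{x:(u,x)\in\cB_\nu\text{ for some }u\in U^\nu\}
\]
is a monoid containing $M$, and each space $I_\nu=\{x:(0,x)\in\cB_\nu\}$ consists of nilpotent maps.

Identify $U^\nu$ with $\mu^k$, where $k=\sum_i|N_i|^2$, and apply Lemma~\ref{boxes} to the first projection of $\cB_\nu$. For each box $\sum_j\mu c_j$, choose $X_j$ with $(c_j,X_j)\in\cB_\nu$. Then $\cM$ is the union of the sets $\sum_j\mu X_j+I_\nu$, so it has the required form.

It remains to show that every $x\in\cM$ has an idempotent power. Take $(u,x)\in\cB_\epsilon$ with $u\in U^\epsilon$. After passing to a power of this pair, we may assume that $u$ and $\epsilon$ are idempotents, so that $(u,x^j)\in\cB_\epsilon$ for all $j\geq1$. Since $\cB_\epsilon\neq0$, the monoid $M$ contains an element of degree $\epsilon$, and hence an idempotent $e$ of degree $\epsilon$. Lemma~\ref{local} gives $u\hat eu=u$ and $\hat eu\hat e=\hat e$. Applying $\rho$, which is multiplicative on the span of the $\hat m$, we obtain
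\[
\sigma(x)^2=\sigma(x),\qquad\sigma(x)\sigma(e)\sigma(x)=\sigma(x),\qquad\sigma(ex^je)=\sigma(e).
\]
By the first equation, the eigenvalues of $x$ lie in $\{0,1\}$. Let $P$ be the projection onto the generalised $1$-eigenspace of $x$ along the generalised $0$-eigenspace. The second equation gives
\[
\rk P=\rk\sigma(x)\leq\rk\sigma(e)=\rk e.
\]
By the third equation, $ex^je-e$ is nilpotent. But it lies in the span of the periodic abelian group $M_e$, which consists of diagonalisable maps. So $ex^je=e$ for all $j\geq1$.

Put $Q=(x-1)P$. For $j\geq n$ we have $x^j=P+jQ+\binom j2Q^2+\cdots$, a polynomial in $j$. Comparing coefficients gives $ePe=e$ and $eQe=0$. Since $\rk P\leq\rk e$, the first of these shows that $P$ maps $eV$ onto $PV$ and that $e$ is injective on $PV$. Since $Q=PQP$, the second now gives $Q=0$. So $x^n=P$ is idempotent.
\end{proof}

\begin{rmks}\leavevmode
\begin{enumerate}
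\item Affine maps of $\C^n$ can be regarded as linear maps of $\C^{n+1}$. So Theorems~\ref{general} and~\ref{envelope} apply to the finite affine projection monoids introduced in \cite[Section 6]{F}. The spaces $I$ are needed even for these. The constant maps of $\C$ are affine projections, and with the identity they form an uncountable locally finite monoid.
\item Theorem~\ref{general} holds for finite monoids over any field of characteristic $0$, since the entries generate a field which embeds in $\C$. It fails in characteristic $p$, even for monoids whose subgroups are all cyclic of order prime to $p$. To see this, take the identity together with all $2\times2$ matrices of rank at most $1$ over $\mathbb F_q$. If two matrices of rank $1$ with different kernels had the same image under the homomorphism, then so would $0$ and $e_{11}$. So the image has at least $q+1$ elements.
\end{enumerate}
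\end{rmks}

\end{document}
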